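# The stack of local systems on the punctured disc is not 1-affine

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectral side of local geometric Langlands consists of "categories over" the stack $\mathrm{LS}_G$ of de Rham local systems on the formal punctured disc. This phrase has two natural meanings, and Gaitsgory and Raskin conjectured that they agree. We disprove the conjecture for every connected reductive group other than a torus. It fails at every irregular type whose twisted Levi subgroup is not a torus. We also prove a corrected form: the two notions agree over the formal neighbourhood of every local system, and fibres detect equivalences among functors with continuous right adjoints.

## 1. Introduction

Let $k$ be algebraically closed of characteristic $0$. Put $K=k((t))$ and $\theta=t\,d/dt$, and let $G$ be an affine algebraic group over $k$. We write connections as $\theta+A$ with $A\in\mathfrak g((t))$. The loop group $LG$ acts by $g\cdot A=\mathrm{Ad}_gA-\theta(g)g^{-1}$, and
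$$\mathrm{LS}_G=\mathfrak g((t))/LG .$$

For reductive $G$, local geometric Langlands [FG] predicts that categorical representations of the dual loop group correspond, up to temperedness, to categories over $\mathrm{LS}_G$. Yang [Y] stratifies Moy–Prasad quotients by twisted Levi subgroups, as a first step towards building all categorical representations from such subgroups. To match a classification of this kind with the spectral side, one must know what a category over $\mathrm{LS}_G$ is, and how far its pieces determine it.

For a prestack $\mathcal Y$ there are two candidates: module categories over $\mathrm{QCoh}(\mathcal Y)$, and sheaves of categories on $\mathcal Y$. They are related by an adjunction
$$\mathbf{Loc}:\mathrm{QCoh}(\mathcal Y)\text{-}\mathbf{mod}\rightleftarrows \mathrm{ShvCat}(\mathcal Y):\mathbf\Gamma .$$
The prestack is *1-affine* if these functors are equivalences [Ga1].

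**Conjecture** (Gaitsgory, Raskin; see [Ga2, §4.3], [Ra, §1]). *For reductive $G$, the prestack $\mathrm{LS}_G$ is 1-affine.*

According to [Ra], Gaitsgory raised the question in 2010, and the ambiguity between the two notions is the reason that no precise local conjecture was stated in [FG].

### Previous results

The best known result is Raskin's: for reductive $G$, the functor $\mathbf{Loc}$ is fully faithful and $\mathrm{QCoh}(\mathrm{LS}_G)$ is compactly generated [Ra]. An early version of [Ra] asserted that the two notions coincide; the revised version claims only that one is a special case of the other. For tori and unipotent groups, 1-affineness follows from explicit descriptions of $\mathrm{LS}_G$ [Ra, §1] and from [Ga1].

Bogdanova [Bo], following [AGKRRV], studies the smaller stack of local systems with restricted variation. Its components are finite-dimensional formal stacks, indexed by semisimple local systems.

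### New results

For connected reductive $G$, every connection becomes gauge equivalent, over some $k((u))$ with $u^d=t$, to $Q+C$. Here $Q\in u^{-1}\mathfrak t[u^{-1}]$ for a Cartan subalgebra $\mathfrak t$, and $C\in\mathfrak g$ commutes with $Q$ [BV]. The Weyl orbit of $Q$ is the *irregular type* of the connection. The centralizer $Z_G(Q)$ is the split form of the associated twisted Levi subgroup. Let $\mathrm{LS}_{G,Q}\subset \mathrm{LS}_G$ consist of the families all of whose geometric fibres have irregular type $Q$.

**Theorem A.** *Let $G$ be connected.*

1. *$\mathrm{LS}_G$ is 1-affine if and only if $G$ is nilpotent. In particular, the conjecture is false for every connected reductive group that is not a torus.*
2. *Let $G$ be reductive, and let $Q$ be the irregular type of a connection over $K$. If $Z_G(Q)$ is not a torus, then $\mathrm{LS}_{G,Q}$ is not 1-affine.*

The counterexample is explicit. For $G=SL_2$, map $\mathbb A^1$ to $\mathrm{LS}_G$ by $\lambda\mapsto\theta+\mathrm{diag}(\lambda/2,-\lambda/2)$. Then the Künneth functor
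$$\mathrm{QCoh}(\mathbb A^1)\otimes_{\mathrm{QCoh}(\mathrm{LS}_G)}\mathrm{QCoh}(\mathbb A^1)\longrightarrow \mathrm{QCoh}(\mathbb A^1\times_{\mathrm{LS}_G}\mathbb A^1)$$
is not an equivalence.

The second theorem shows that the two notions differ only in how different parameters are glued together. For a semisimple local system $\sigma$, let $\mathrm{LS}^\wedge_\sigma$ consist of the families all of whose geometric fibres have semisimple part $\sigma$.

**Theorem B.** *Let $G$ be any affine algebraic group, and let $\mathcal C,\mathcal D\in \mathrm{ShvCat}(\mathrm{LS}_G)$.*

1. *The counit $\mathbf{Loc}\,\mathbf\Gamma(\mathcal C)\to\mathcal C$ is an equivalence over every $\mathrm{LS}^\wedge_\sigma$, and on every geometric fibre.*
2. *If all geometric fibres of $\mathcal C$ vanish, then $\mathcal C=0$. In particular, $\mathbf\Gamma(\mathcal C)=0$ implies $\mathcal C=0$.*
3. *Let $\Phi:\mathcal C\to\mathcal D$ be an equivalence on all geometric fibres; by (1), this holds if $\mathbf\Gamma(\Phi)$ is an equivalence. Then on every affine test scheme $\Phi$ is conservative and its image generates the target. If $\Phi$ has a continuous right adjoint on every affine test scheme, it is an equivalence.*

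**Corollary C.** *Let $G$ be connected reductive.*

1. *If $G$ is not a torus, $\mathbf\Gamma$ is not conservative. Hence no equivalence between $\mathrm{ShvCat}(\mathrm{LS}_G)$ and a 2-category of loop group representations can match $\mathbf\Gamma$ with a conservative Whittaker functor.*
2. *A functor of $\mathrm{QCoh}(\mathrm{LS}_G)$-modules with a continuous linear right adjoint is an equivalence if and only if it is one on every geometric fibre.*

These results do not contradict the formulations in terms of $\mathrm{QCoh}(\mathrm{LS}_G)$-modules used in [Bo] and [CFGY].

### The idea

Suppose $[h,v]=v$ with $h$ semisimple. At $\lambda=n$, the connection $\theta+\lambda h$ has a deformation $vt^{-n}$ that cannot be gauged away. Each tangent space of $\mathrm{LS}_G$ is finite-dimensional, but along this line the deformations have unbounded pole order. Attaching one at each $n\ge1$ produces a "comb". We show that the Künneth formula fails for the comb (§3), and transfer the failure to $\mathrm{LS}_G$ (§4).

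Raskin used resonance to show that $\mathrm{LS}_G$ is not locally of finite type. Gaitsgory showed that the ind-scheme $\mathbb A^\infty$ is not 1-affine. These two examples motivate our construction. The use of fibres over jet spaces in §6 is also inspired by [Ra].

## 2. Conventions and standard facts

DG categories are presentable, functors between them are continuous, and fibre products are derived. A functor on ordinary $k$-algebras is regarded as a derived prestack by left Kan extension. We call such prestacks *classical*. They are closed under colimits and finite products. As in [Ra], $\mathfrak g((t))$, $LG$ and their prestack quotient $\mathrm{LS}_G$ are classical.

We write $\mathcal C(T)$ for the sections of a sheaf of categories over $T$. We use the following facts.

**(F1)** [Ga1, §§1–4]. Both $\mathrm{QCoh}$ and $\mathrm{ShvCat}$ satisfy étale descent. Limits and colimits of sheaves of categories are computed separately on each affine test scheme. The quotient of an affine variety by an affine algebraic group is 1-affine, as is its formal completion along a closed subset. Finite products of 1-affine prestacks are 1-affine.

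**(F2)** If $\mathcal Y$ is 1-affine and $T\to \mathcal Y$ is a map from an affine scheme, then
$$\kappa_{T,\mathcal Y}:\mathrm{QCoh}(T)\otimes_{\mathrm{QCoh}(\mathcal Y)}\mathrm{QCoh}(T)\to \mathrm{QCoh}(T\times_{\mathcal Y}T)$$
is an equivalence. Indeed, the sheaf $T'\mapsto \mathrm{QCoh}(T'\times_{\mathcal Y}T)$ has global sections $\mathrm{QCoh}(T)$, and $\kappa_{T,\mathcal Y}$ is its counit evaluated on $T$.

**(F3)** For a set $\Sigma$ of points of $\mathcal Y$, the *formal completion* $\mathcal Y^\wedge_\Sigma\subset\mathcal Y$ consists of the maps $T\to\mathcal Y$ with set-theoretic image in $\Sigma$. Call $\Sigma$ *Thomason* if its preimage in every affine scheme is a union of closed subsets with quasi-compact complement.

In that case local cohomology gives a coidempotent object $e_\Sigma\to\mathcal O_{\mathcal Y}$. For every sheaf of categories $\mathcal C$, the restriction $\mathcal C(\mathcal Y)\to\mathcal C(\mathcal Y^\wedge_\Sigma)$ identifies with the projection $e_\Sigma\otimes-$ onto the full subcategory $e_\Sigma\mathcal C(\mathcal Y)$. In particular, it is essentially surjective.

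For affine $\mathcal Y$ and one closed subset, this is [Ga1, §4]; see also [GR, §7]. For a directed union of such subsets, the formal completion is the colimit of the individual completions, by compactness of the constructible topology. So the assertion passes to unions, and then to arbitrary $\mathcal Y$ by taking limits over affine schemes.

**(F4)** [GR, §6]. The formal completion of a classical Noetherian affine scheme along a closed subset is the colimit of its classical infinitesimal neighbourhoods. This persists after flat base change.

## 3. A comb on which the Künneth formula fails

Let $R$ be the ring of sequences $(a_n)_{n\ge1}$ in $k$ that agree with a polynomial in $n$ for $n\gg0$, and put $S=\operatorname{Spec}R$. The sequence $\lambda=(n)_{n\geq 1}$ gives a map $S\to\mathbb A^1$. Let $1_n\in R$ be the idempotent supported at $n$. For every $N$,
$$S=\{1\}\sqcup\dots\sqcup\{N\}\sqcup S_{>N}.$$

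For a pointed derived ind-scheme $(X,0)$, define
$$S\vee X=\operatorname*{colim}_N\big(X^{\sqcup N}\sqcup S_{>N}\big).$$
The disjoint unions are taken in ind-schemes, and the transition map sends the point $N+1$ to the base point of the new copy of $X$. We call these copies the *teeth*. There is an inclusion $s:S\to S\vee X$, with a retraction $\pi$ that collapses the teeth.

Taking the limit over $N$ gives
$$\mathrm{QCoh}(S\vee X)=\mathrm{QCoh}(S)\times_{\prod_n\mathrm{Vect}}\prod_n\mathrm{QCoh}(X).\tag{3.1}$$
Thus an object consists of a complex $\mathcal F$ of $R$-modules, objects $y_n\in \mathrm{QCoh}(X)$, and isomorphisms $1_n\mathcal F\simeq0^*y_n$. Its pullback along $s$ is $\mathcal F$.

Let $D$ be the formal completion of $\mathbb A^1$ at $0$, with coordinate $x$. The *comb* is $W=S\vee D$. Put
$$\Omega=0\times_D0=\operatorname{Spec}\Lambda,\qquad \Lambda=k\otimes_{k[x]}k=k\oplus k[1].$$
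Filtered colimits commute with fibre products, so $S\times_WS=S\vee\Omega$.

**Proposition 3.1.** *The functor $\kappa_{S,W}$ is not essentially surjective.*

*Proof.* Put $\mathbf A=\mathrm{QCoh}(W)$ and $\mathbf E=\mathrm{Fun}_{\mathbf A}(\mathrm{QCoh}(S),\mathrm{QCoh}(S))$. Each tooth is open and closed in $W$. So multiplication by $1_n$ defines a direct summand $\mathsf p_n$ of $\mathrm{id}\in\mathbf E$.

*Step 1: a compact generator of $\mathbf A$.* Identify $\mathrm{QCoh}(D)$ with complexes of $k[x]$-modules supported at $0$. The functor $0^*$ is conservative and continuous. It has a left adjoint, which sends $k$ to $(k[x]/x)[-1]$.

By (3.1), $s^*:\mathbf A\to\mathrm{QCoh}(S)$ is therefore conservative and preserves limits and colimits. Its left adjoint sends $R$ to a compact generator $P$ of $\mathbf A$. On each tooth $P$ is $(k[x]/x)[-1]$. Hence
$$1_ns^*P\simeq k\oplus k[-1]\quad\text{for all }n.\tag{3.2}$$

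*Step 2: the direct sum $\bigoplus_n\mathsf p_n[2n]$ is also the product of these objects in $\mathbf E$.* The bar resolution gives
$$\mathbf E=\mathrm{Tot}\ \mathrm{Fun}\big(\mathbf A^{\otimes\bullet}\otimes \mathrm{QCoh}(S),\mathrm{QCoh}(S)\big).$$
The projections to the terms preserve direct sums, and mapping spaces in a limit are limits of mapping spaces. It suffices to prove the claim in each term.

In the $q$-th term, the source category is compactly generated by $P^{\boxtimes q}\boxtimes R$. Sums and products of continuous functors are computed objectwise on compact objects, so we can compare them on this generator. The value of $\mathsf p_n[2n]$ there is $(1_ns^*P)^{\otimes q}[2n]$. By (3.2), it lies in cohomological degrees $[-2n,q-2n]$. Only finitely many $n$ contribute to each degree, so the sum equals the product.

*Step 3: a natural transformation.* By (F3), $\mathrm{QCoh}(D)$ is an idempotent algebra over $\mathrm{QCoh}(\mathbb A^1)$. Tensor products and linear functors over it can therefore be computed over $\mathrm{QCoh}(\mathbb A^1)$. Thus both
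$$\mathrm{Fun}_{\mathrm{QCoh}(D)}(\mathrm{Vect},\mathrm{Vect})\quad\text{and}\quad \mathrm{Vect}\otimes_{\mathrm{QCoh}(D)}\mathrm{Vect}$$
are the category of $(k,k)$-bimodules over $k[x]$, which is $\Lambda\text{-mod}$. The first acts on the second by tensor product of bimodules, with unit $k$.

The algebra $\mathrm{Ext}^*_\Lambda(k,k)$ is polynomial on a class of degree $2$. Choose a nonzero morphism $\alpha_n:k\to k[2n]$ of $\Lambda$-modules. Using the $n$-th tooth, regard it as a morphism $\mathsf p_n\to\mathsf p_n[2n]$ in $\mathbf E$. By Step 2 there is a morphism
$$\vartheta:\mathrm{id}\longrightarrow\bigoplus_n\mathsf p_n[2n]$$
in $\mathbf E$ whose $n$-th component is $\mathrm{id}\to\mathsf p_n\xrightarrow{\alpha_n}\mathsf p_n[2n]$.

*Step 4: an object outside the image.* Let $y_n=k[-2n]\in\Lambda\text{-mod}$ and $F_n=y_n\otimes_\Lambda k$. The map $H^0(F_n)\to H^0(F_n[2n])$ induced by $\alpha_n$ is nonzero. Indeed, the map $F_n\to k$ adjoint to $\alpha_n:y_n\to k$ is nonzero and factors through $F_n\to F_n[2n]$.

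Choose $m_n\in H^0(F_n)$ with $\alpha_nm_n\ne0$, and a splitting $F_n=k\,m_n\oplus F_n'$. Let $R$ act on $F'_n$ by evaluation at $n$, and put
$$\mathcal F=R\oplus\bigoplus_nF_n' .$$
Identify $1_n\mathcal F$ with $F_n$ by sending $1_n$ to $m_n$. By (3.1), these data define an object $y\in\mathrm{QCoh}(S\vee\Omega)$.

Suppose $y\simeq\kappa_{S,W}(c)$. Since $\vartheta$ is $\mathbf A$-linear, it acts on $\mathrm{QCoh}(S)\otimes_{\mathbf A}\mathrm{QCoh}(S)$ through the first factor. Evaluate it on $c$ and apply $s^*\kappa_{S,W}$. We obtain a morphism
$$\mathcal F\to\bigoplus_nF_n[2n]$$
whose $n$-th component sends $1\in R\subset H^0(\mathcal F)$ to $\alpha_nm_n$. All these components are nonzero. This is impossible for an element of a direct sum. ∎

Call a map $W\to\mathcal Y$ *transverse* if the restriction functor
$$\mathrm{QCoh}(S\times_{\mathcal Y}S)\to\mathrm{QCoh}(S\times_WS)$$
is essentially surjective.

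**Lemma 3.2.** *Consider maps $W\to\mathcal Y\to\mathcal Y'$.*

(a) *If $W\to\mathcal Y$ is transverse, then $\kappa_{S,\mathcal Y}$ is not essentially surjective.*

(b) *If $W\to\mathcal Y'$ is transverse, so is $W\to\mathcal Y$.*

(c) *The converse of (b) holds if $S\times_{\mathcal Y}S$ is the formal completion of $S\times_{\mathcal Y'}S$ along a Thomason subset.*

*Proof.* The composite of $\kappa_{S,\mathcal Y}$ with restriction to $S\times_WS$ factors through $\kappa_{S,W}$. So (a) follows from Proposition 3.1. Part (b) is immediate, and (c) follows from (F3). ∎

## 4. Transverse combs in $\mathrm{LS}_G$

In §§4.1–4.2, $G$ is a product of general linear groups. Fix an integer $d\ge1$, a diagonal matrix $Q\in\mathfrak g[t^{-1}]$, a diagonal $h\in\mathfrak g$, and a nonzero $v\in\mathfrak g$, with
$$[Q,v]=0,\qquad[h,v]=dv .$$
Here $Q$ may have a constant term. Define $\tau:W\to\mathfrak g((t))$ by
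$$\tau|_S=Q+\lambda h,\qquad \tau(x)=Q+nh+xvt^{-dn}\ \text{ on the $n$-th tooth}.\tag{4.1}$$

**Proposition 4.1.** *The induced map $W\to\mathrm{LS}_G$ is transverse.*

Write $L^+G=G[[t]]$. Let $G^-$ be the formal completion at $1$ of $\ker(G[t^{-1}]\to G)$. The big cell in $LG$ is open [Zh, §2.3]. Hence $(g_-,g_+)\mapsto g_-^{-1}g_+$ identifies $G^-\times L^+G$ with the formal completion of $LG$ along $L^+G$. By (F4), this completion is classical, as is the completion along $1+t\mathfrak g[[t]]$. Both subsets of $LG$ are Thomason: on an affine test scheme they are cut out by finitely many conditions on the coefficients of $g$ and $g^{-1}$.

### 4.1. The case where $Q$ is constant

Put $z=t^{-1}$ and $A_n=Q+nh$. The unipotent group
$$U_n=\ker\big(G(k[z]/z^{dn+1})\to G\big)$$
acts by gauge transformations on the affine space $A_n+z\mathfrak g[z]/z^{dn+1}$. Take $A_n$ as the origin, and give the coefficients of $z^j$ weight $j$.

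The orbit of $A_n$ is smooth and closed. It is stable under rescaling $z$, so its ideal is homogeneous. Its tangent space at $A_n$ is
$$\bigoplus_{j=1}^{dn}(j-\mathrm{ad}A_n)(\mathfrak g)\,z^j .$$
The operator $\mathrm{ad}A_n$ is semisimple and acts on $v$ by $dn$. So $vz^{dn}$ is not tangent to the orbit. The ideal of the orbit therefore contains a homogeneous polynomial $c_n$ of weight $dn$ whose differential takes the value $1$ on $vz^{dn}$. By homogeneity,
$$c_n(xvz^{dn})=x.\tag{4.2}$$
We regard $c_n$ as a function of the polar part of a connection.

Let $\mathcal U$ be the formal completion of $\mathfrak g((t))$ along $\mathfrak g[[t]]$. It is classical. The polar part of a point $A\in\mathcal U(B)$ has some degree $r$ in $z$, and its coefficients generate an ideal $I$ with $I^\nu=0$ for some $\nu$. A monomial of weight $dn>r\nu$ in these coefficients has more than $\nu$ factors. Therefore
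$$c_n(A)=0\quad\text{for }n\gg0 .$$
Consequently there is a well-defined map
$$\rho:S\times\mathcal U\to W$$
over $S$ whose coordinate on the $n$-th tooth is $c_n(A)$.

Consider the following diagram of classical ind-schemes:
$$\begin{array}{ccccc}
S&\longrightarrow&W&\longleftarrow&S\\
\downarrow&&\ \ \downarrow{\scriptstyle(\pi,\tau)}&&\downarrow\\
S\times G^-&\longrightarrow&S\times\mathcal U&\longleftarrow&S\times S\times L^+G\\
\downarrow&&\downarrow{\scriptstyle\rho}&&\downarrow\\
S&\longrightarrow&W&\longleftarrow&S .
\end{array}$$
The maps in the middle row are
$$(p,g_-)\mapsto(p,\,g_-\cdot\tau(p)),\qquad (p,p',g_+)\mapsto(p,\,g_+\cdot\tau(p')).$$
The upper outer maps are $p\mapsto(p,1)$ and $p\mapsto(p,p,1)$. The lower outer maps are the first projections.

The upper squares commute by definition. The lower left square commutes because $c_n$ vanishes on the $U_n$-orbit of $A_n$. The lower right square commutes because $g_+\cdot\tau(p')$ has no polar part. Each vertical composite is the identity; for the middle column this is (4.2).

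Taking derived fibre products of the rows shows that $S\times_WS$ is a retract of the fibre product $Z$ of the middle row. So $\mathrm{QCoh}(Z)\to\mathrm{QCoh}(S\times_WS)$ is essentially surjective.

Now $S\times_{\mathrm{LS}_G}S$ classifies triples $(p,p',g)$ with an identification $\tau(p)\simeq g\cdot\tau(p')$. Writing $g=g_-^{-1}g_+$, we see that $Z$ is its formal completion along the locus $g\in L^+G$. The composite $S\times_WS\to Z\to S\times_{\mathrm{LS}_G}S$ is the map induced by $\tau$. By (F3), restriction to $Z$ is essentially surjective. This proves Proposition 4.1 for constant $Q$.

### 4.2. Reduction to a Levi subgroup

The next lemma is the classical splitting lemma for connections (see [BV]), in a form that allows nilpotent polar terms. It plays the role here that reduction to a twisted Levi plays in [Y].

Let $m\ge1$, let $a\in\mathfrak g$ be diagonal, and put $M=Z_G(a)$. Let $\mathcal U_G$ be the formal completion of $\mathfrak g((t))$ along $t^{-m}(a+t\mathfrak g[[t]])$. Let $\mathcal J_G$ be the formal completion of $LG$ along $1+t\mathfrak g[[t]]$. Put $\mathcal X_G=\mathcal U_G/\mathcal J_G$, and define $\mathcal X_M$ in the same way.

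**Lemma 4.2.** *The map $\mathcal X_M\to\mathcal X_G$ is an isomorphism.*

*Proof.* Both prestacks are classical, so we compare their points over an ordinary ring $B$. Let $J\subset B((t))$ be the preimage of $tB_{\rm red}[[t]]$. Then
$$\mathcal U_G(B)=t^{-m}(a+\mathfrak g\otimes J),\qquad\mathcal J_G(B)=1+\mathfrak g\otimes J.$$
Any finite subset of $J$ lies in a non-unital subring
$$J_0=tB[[t]]+\sum_{i\ge1}t^{-ci}I^iB[[t]],$$
where $c\geq 0$ and $I$ is a finitely generated nilpotent ideal. The powers $J_0^j$ are stable under $\theta$ and tend to $0$ in the $t$-adic topology.

The element $1+\xi$ carries $t^{-m}(a+b)$ to $t^{-m}(a+b')$ if and only if
$$[a,\xi]+b'=b+\xi b-b'\xi-t^m\theta\xi.\tag{4.3}$$
Let $\mathfrak m^\perp$ be the sum of the off-diagonal blocks. The map $(\xi,b')\mapsto[a,\xi]+b'$ is an isomorphism $\mathfrak m^\perp\oplus\mathfrak m\to\mathfrak g$. Given $b$, we can therefore solve (4.3) by iteration, with $\xi\in\mathfrak m^\perp\otimes J$ and $b'\in\mathfrak m\otimes J$. The iteration converges because the $j$-th correction has entries in $J_0^j$. This proves essential surjectivity.

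If $b$ and $b'$ are both block diagonal, the off-diagonal part of any solution satisfies
$$[a,\xi^\perp]=\xi^\perp b-b'\xi^\perp-t^m\theta\xi^\perp.$$
Its entries then lie in every $J_0^j$, so $\xi^\perp=0$. This proves full faithfulness. ∎

*Proof of Proposition 4.1.* Induct on the pole order $m$ of $Q$. The case $m=0$ is §4.1. For $m\ge1$, let $at^{-m}$ be the leading term of $Q$. Then $Q$, $h$ and $v$ take values in $\mathfrak m$, and $\tau$ factors through $\mathcal U_M$.

Since $a$ is central in $\mathfrak m$, subtracting $at^{-m}$ is an automorphism of $\mathrm{LS}_M$. By induction, $W\to\mathrm{LS}_M$ is transverse. By Lemmas 3.2(b) and 4.2, so is $W\to\mathcal X_M\simeq\mathcal X_G$.

Finally, $S\times_{\mathcal X_G}S$ is the formal completion of $S\times_{\mathrm{LS}_G}S$ along the locus $g\in1+t\mathfrak g[[t]]$. Apply Lemma 3.2(c). ∎

### 4.3. Proof of Theorem A

Now let $G$ be any affine algebraic group.

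**Theorem 4.3.** *Let $A_0\in\mathfrak g((t))$ define a semisimple differential module in a faithful representation. Let $h,v\in\mathfrak g((t))$ be horizontal for $\theta+\mathrm{ad}A_0$, with $h$ semisimple, $v\neq0$ and $[h,v]=v$. Let $\mathcal Y$ be the formal completion of $\mathrm{LS}_G$ along any set of points containing the line $\lambda\mapsto A_0+\lambda h$.*

*Then $\kappa_{\mathbb A^1,\mathcal Y}$ is not an equivalence. In particular, $\mathcal Y$ is not 1-affine.*

*Proof.* Map $W$ to $\mathrm{LS}_G$ by $A_0+\lambda h$ on $S$ and by $A_0+nh+xvt^{-n}$ on the $n$-th tooth. Every geometric point of $W$ lies in $S$, so this map lands in $\mathcal Y$.

The faithful representation and the substitution $t=u^d$ give a map from $\mathcal Y$ to $\mathrm{LS}_{GL_\ell}$, formed with the variable $u$. It sends $A(t)$ to $d\cdot A(u^d)$. For suitable $d$, the Levelt–Turrittin theorem makes the image of $A_0$ gauge equivalent to a diagonal matrix $Q$ with entries in $k[u^{-1}]$.

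We may arrange that isomorphic rank-one summands have equal entries. Horizontal endomorphisms are then constant matrices commuting with $Q$, and we may diagonalize the image of $h$. The composite $W\to\mathrm{LS}_{GL_\ell}$ now has the form (4.1).

By Proposition 4.1 and Lemma 3.2(a),(b), $\kappa_{S,\mathcal Y}$ is not an equivalence. It is the base change of $\kappa_{\mathbb A^1,\mathcal Y}$ along the affine map $S\times S\to\mathbb A^2$. So $\kappa_{\mathbb A^1,\mathcal Y}$ is not an equivalence either, and (F2) applies. ∎

*Proof of Theorem A(1).* If $G$ is connected and not nilpotent, a maximal torus is not central, so it has a nonzero weight on $\mathfrak g$. Take a corresponding weight vector $v$, and $h\in\mathfrak t$ with $[h,v]=v$. Apply Theorem 4.3 with $A_0=0$.

The converse is known. If $G$ is nilpotent, then $G=\mathbb G_m^r\times U$ with $U$ unipotent. By [Ra, §1], $\mathrm{LS}_{\mathbb G_m}$ is 1-affine and $\mathrm{LS}_U=\mathfrak u/U$. Apply (F1). ∎

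*Proof of Theorem A(2).* Let $Q\in u^{-1}\mathfrak t[u^{-1}]$ with $u^d=t$, put $M=Z_G(Q)$, and let $\zeta$ be a primitive $d$-th root of unity. Since $Q$ comes from a connection over $K$, there is $\gamma\in G$ with $\mathrm{Ad}_\gamma Q(\zeta u)=Q(u)$. This element normalizes $M$.

Multiplying $\gamma$ by an element of $M$, we may assume that it preserves a pinning of $M$ with Cartan subalgebra $\mathfrak t$. Then $\gamma^d\in Z(M)$. Every component of the algebraic group $Z(M)\langle\gamma\rangle$ contains an element of finite order, so we may also assume that $\gamma$ has finite order. After enlarging $d$ and choosing $\zeta$ compatibly, $\gamma^d=1$.

Now $\gamma$ is a Galois descent datum for $\theta+Q$. The descended $G$-bundle over $K$ is trivial by Steinberg's theorem. We obtain a semisimple connection $A_0$ of irregular type $Q$.

Let $h$ be the half-sum of the positive coroots of $M$, and let $v$ be the sum of the simple root vectors of the pinning. Then $[h,v]=v$, and $v\ne0$ because $M$ is not a torus. Both elements are fixed by $\gamma$ and commute with $Q$, so they descend to horizontal sections. The line $A_0+\lambda h$ lies in $\mathrm{LS}_{G,Q}$, and Theorem 4.3 applies. ∎

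## 5. The formal neighbourhood of a parameter

We identify $\mathrm{LS}^\wedge_\sigma$ with a component of the restricted stack. The map from the restricted stack to $\mathrm{LS}_G$ is studied in [Bo]. We need a statement valid on arbitrary test schemes, and we give a direct proof. All rings in this section are ordinary $k$-algebras.

### 5.1. Restricted differential modules

We use the Levelt–Turrittin classification [Le], [Ka, §2]. Over some $k((u))$ with $u^d=t$, any differential module over $K$ becomes a sum of modules $(N((u)),\theta+\alpha+x)$, where $\alpha\in k[u^{-1}]$ and $x$ is a nilpotent endomorphism of $N$.

The tensor category of differential modules over $K$ is $\mathrm{Rep}(\Pi\times\mathbb G_a)$, with $\Pi$ pro-reductive. Here $\mathrm{Rep}(\Pi)$ is the category of semisimple modules, and the nilpotent endomorphism given by $\mathbb G_a$ is added to the connection.

Extension of scalars gives a tensor functor $\mathbb D_B$ from representations of $\Pi\times\mathbb G_a$ on finitely generated projective $B$-modules to differential modules over $B((t))$. Its values are the finite sums
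$$\bigoplus_E\big(E\otimes_KN_E((t)),\ \nabla_E+x_E\big).$$
Here $E$ runs over irreducible modules over $K$, each $N_E$ is finitely generated projective, and $x_E$ is nilpotent. Call such modules *restricted*. The functor $\mathbb D_B$ preserves and reflects exactness.

We use the following property.

$(*)$ *Let $N$ be any $B$-module with a nilpotent endomorphism $x$. If $E$ is nontrivial, $\nabla_E+x$ is bijective on $E\otimes_KN((t))$. If $E=K$, it is bijective on the series with zero constant term. The inverse lowers the $t$-adic order by an amount bounded in terms of $E$ and the nilpotence order of $x$.*

To see this for $x=0$, pass to $k((u))$. Invert $\theta+\alpha$ by a geometric series if $\alpha$ has a pole, and termwise away from its kernel if $\alpha$ is constant. Then take Galois invariants. The general case follows by a finite geometric series in $x$.

Applying $(*)$ to internal Homs shows that $\mathbb D_B$ is fully faithful. In particular, direct summands of restricted modules are restricted.

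A $G$-connection defines a tensor functor on $\mathrm{Rep}(G)$, and gauge equivalences are the tensor isomorphisms. A connection $A$ over $K$ thus corresponds to a homomorphism $\sigma:\Pi\to G$, its *semisimple part*, together with a nilpotent $x\in\mathfrak h$. Here $H=Z_G(\sigma)$ and $\mathfrak h=\operatorname{Lie}H$. We have $A=A_\sigma+x$, with $\mathfrak h$ realized as the horizontal sections of $\theta+\mathrm{ad}A_\sigma$.

Fix such a $\sigma$, and let $\mathfrak h^\wedge$ be the formal completion of $\mathfrak h$ along its nilpotent elements. Full faithfulness of $\mathbb D_B$ shows that
$$\iota:\mathfrak h^\wedge/H\to\mathrm{LS}_G,\qquad x\mapsto A_\sigma+x,$$
is fully faithful on $B$-points. Say that a connection over $B((t))$ has *type $\sigma$* if it lies in the image of $\iota$ étale locally on $\operatorname{Spec}B$.

### 5.2. Three lemmas

The first lemma is the usual finite determinacy of connections; compare [BV].

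**Lemma 5.1.** *Let $A\in\mathfrak g((t))$. For $j\gg0$, the connection $A+a$ is gauge equivalent to $A$ for every $B$ and every $a\in t^j\mathfrak g\otimes B[[t]]$.*

*Proof.* Put $\nabla=\theta+\mathrm{ad}A$. By $(*)$ there is a constant $c$ such that, for $j\gg0$, each such $a$ equals $\nabla\xi$ with $\xi$ of order at least $j-c$. Then
$$\exp(\xi)\cdot(A+a)-A=\Big(e^{\mathrm{ad}\xi}-\frac{e^{\mathrm{ad}\xi}-1}{\mathrm{ad}\xi}\Big)a$$
has order at least $2j-c>j$. Iterate. The product of the gauge transformations converges $t$-adically. ∎

**Lemma 5.2.** *Let $I\subset B$ be a nilpotent ideal. A connection that has type $\sigma$ over $B/I$ has type $\sigma$ over $B$.*

*Proof.* We may assume $I^2=0$. Étale covers lift, and gauge transformations lift because $G$ is smooth. So we may assume that the connection is $A_\sigma+x+a$, with $x\in\mathfrak h^\wedge(B)$ and $a\in\mathfrak g\otimes I((t))$.

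Put $\nabla=\theta+\mathrm{ad}(A_\sigma+x)$. By $(*)$, we can write $a=a_0+\nabla\xi$ with $a_0\in\mathfrak h\otimes I$ and $\xi\in\mathfrak g\otimes I((t))$. Applying $\exp(\xi)$ gives $A_\sigma+x+a_0$. ∎

**Lemma 5.3.** *Let $B\to B'$ be injective. A connection over $B((t))$ that has type $\sigma$ over $B'$ has type $\sigma$ over $B$.*

*Proof.* Enlarging $B'$, assume that the connection lies in the image of $\iota$ over $B'$. Fix a representation of $G$ of dimension $\ell$. We first show that the associated module over $B((t))$ is restricted.

Extend it to $V=B((u))^\ell$, where $u^d=t$ is chosen so that
$$V\subset V'=B'((u))^\ell\simeq\bigoplus_\alpha\big(N'_\alpha((u)),\ \theta+\alpha+x_\alpha\big).$$
The elements $\alpha\in k[u^{-1}]$ can be taken distinct modulo $\frac1d\mathbb Z$. The subspace $V$ is closed, and stable under $k((u))$ and the connection $\nabla$. We claim that any subspace with these properties satisfies
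$$V=\bigoplus_\alpha N_\alpha((u)),\qquad N_\alpha=V\cap N'_\alpha.\tag{5.1}$$

Suppose first that the $\alpha$ do not all have the same polar part. Fix one of them, $\alpha_0$, and let $m\ge1$ be the largest pole order of the differences $\alpha-\alpha_0$. On $N'_\alpha((u))$, the operator $T=u^m(\nabla-\alpha_0)$ is a scalar $b_\alpha\in k$ plus an operator that raises the $u$-adic order. Some $b_\alpha$ are zero and some are not.

Choose a polynomial $f$ with $f(0)=1$ that vanishes at the nonzero $b_\alpha$. Starting from $p=f(T)$, iterate $p\mapsto3p^2-2p^3$. The iterates converge to the projection onto the summands with $b_\alpha=0$. This projection therefore preserves $V$. By induction on the number of summands, we are reduced to the case where all $\alpha$ have the same polar part $q$.

In that case $\nabla-q$ acts on $N'_\alpha u^j$ with the single generalized eigenvalue $\alpha-q+j/d$. These eigenvalues are pairwise distinct. By the Chinese remainder theorem, each component of an element $w\in V$ is a limit of elements of $k[\nabla-q]w$, and so lies in $V$. This proves (5.1).

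The displayed isomorphism for $V'$ and its inverse have bounded poles. So for $c\gg0$, the module $N=\bigoplus N_\alpha$ lies in $u^{-c}B[[u]]^\ell$, and the constant-term projection $V\to N$ kills $u^cB[[u]]^\ell$. Thus $N$ is a direct summand of a finite free $B$-module. It follows that $V$, viewed over $B((t))$, is restricted. The original module is a direct summand of it, so it is restricted too.

By full faithfulness of $\mathbb D_B$, our connection now comes from an exact tensor functor from $\mathrm{Rep}(G)$ to representations of $\Pi\times\mathbb G_a$ over $B$. Its underlying fibre functor is a $G$-torsor on $\operatorname{Spec}B$. Trivializing it étale locally gives a homomorphism $(\Pi\times\mathbb G_a)_B\to G_B$. The restriction to $\Pi$ factors through a reductive quotient $\Pi_0$ of finite type.

By [Br, Theorem 2], $\mathrm{Hom}(\Pi_0,G)$ is a smooth scheme and its conjugation orbit maps are smooth. In particular, the orbits are open and closed. The locus in $\operatorname{Spec}B$ where our homomorphism is not conjugate to $\sigma$ is therefore given by an idempotent. This idempotent vanishes in $B'$, hence in $B$.

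After a further étale cover, the restriction to $\Pi$ is conjugate to $\sigma$. The factor $\mathbb G_a$ then gives the required point of $\mathfrak h^\wedge$. ∎

### 5.3. The identification

Let $\Sigma_\sigma$ be the set of geometric points of type $\sigma$. By Lemma 5.3, this condition is insensitive to extension of the field. By definition, $\mathrm{LS}^\wedge_\sigma$ is the formal completion along $\Sigma_\sigma$. Put
$$X_r=t^{-r}\mathfrak g[[t]],\qquad X_{r,j}=t^{-r}\mathfrak g[[t]]/t^j\mathfrak g[[t]].$$
Every map from an affine scheme to $\mathrm{LS}_G$ lifts to some $X_r$.

**Proposition 5.4.** *The set $\Sigma_\sigma$ is Thomason, and $\iota:\mathfrak h^\wedge/H\to\mathrm{LS}^\wedge_\sigma$ is an isomorphism after étale sheafification. In particular, $\mathrm{LS}_\sigma^\wedge$ is 1-affine.*

*Proof.* Let $y\in X_r$ lie in $\Sigma_\sigma$. Apply Lemma 5.1 over an algebraic closure of its residue field. For $j\gg0$, the whole fibre of $X_r\to X_{r,j}$ over the image $y_j$ of $y$ lies in $\Sigma_\sigma$.

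Let $Z_y$ be the preimage of the reduced closure of $y_j$. It is an integral affine scheme containing $y$, and its generic point lies in $\Sigma_\sigma$. A reduced finite union $Z$ of such schemes has finitely many generic points, and $\mathcal O(Z)$ embeds in the product of the algebraic closures of their residue fields. By Lemma 5.3, the universal connection has type $\sigma$ over $Z$.

Thus the preimage of $\Sigma_\sigma$ in $X_r$ is the directed union of these $Z$. Each is pulled back from a closed subset of some $X_{r,j}$. Hence $\Sigma_\sigma$ is Thomason.

By (F4), the completion of $\mathfrak g((t))$ along $\Sigma_\sigma$ is a filtered colimit of classical infinitesimal neighbourhoods of the $Z$. It is therefore classical, as is its quotient $\mathrm{LS}^\wedge_\sigma$ by $LG$. By Lemma 5.2, each of these neighbourhoods lifts to $\mathfrak h^\wedge$ étale locally.

So $\iota$ is a map of classical prestacks that is fully faithful and étale locally essentially surjective on ordinary rings. This proves the second assertion. The last follows from (F1). ∎

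## 6. Proofs of Theorem B and Corollary C

*Proof of Theorem B(1).* Write $\mathcal Y=\mathrm{LS}_G$, $\mathcal Z=\mathrm{LS}^\wedge_\sigma$ and $e=e_{\Sigma_\sigma}$. By Proposition 5.4 and (F3), $\mathrm{QCoh}(\mathcal Z)=e\,\mathrm{QCoh}(\mathcal Y)$, and
$$\mathcal C(\mathcal Z)=e\,\mathcal C(\mathcal Y)=\mathrm{QCoh}(\mathcal Z)\otimes_{\mathrm{QCoh}(\mathcal Y)}\mathcal C(\mathcal Y).$$
So the restriction to $\mathcal Z$ of the counit for $\mathcal C$ is the counit for $\mathcal C|_{\mathcal Z}$. It is an equivalence because $\mathcal Z$ is 1-affine.

Every $k$-point lies in some $\mathrm{LS}^\wedge_\sigma$. For a point over an algebraically closed extension $k'$, apply the same argument to $\mathrm{LS}_G\times\operatorname{Spec}k'=\mathrm{LS}_{G_{k'}}$. Both $\mathbf{Loc}$ and $\mathbf\Gamma$ commute with this base change, since tensoring with the dualizable category $\mathrm{Vect}_{k'}$ preserves limits and colimits. ∎

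*Proof of Theorem B(2).* The residue fields of a Noetherian ring generate its derived category under colimits and shifts [Ne]. Hence a nonzero module category over a Noetherian affine scheme has a nonzero fibre at some point.

Suppose $\mathcal C\ne0$. Then $\mathcal C(X_r)\ne0$ for some $r$. Apply the preceding remark successively to the fibres of $X_{r,j+1}\to X_{r,j}$. We obtain compatible points $y_j\in X_{r,j}$ with
$$\mathcal C\big(X_r\times_{X_{r,j}}\operatorname{Spec}k(y_j)\big)\ne0\quad\text{for all }j .$$
Let $k'$ be an algebraic closure of $\bigcup_j k(y_j)$. The $y_j$ define a connection $A\in X_r(k')$. A nonzero category stays nonzero after a field extension. So $\mathcal C$ is nonzero on each of the $k'$-schemes $A+t^j\mathfrak g[[t]]$.

By Lemma 5.1, for $j\gg0$ the map from this scheme to $\mathrm{LS}_G$ factors through the point $A$. Hence the fibre of $\mathcal C$ at $A$ is nonzero. The assertion about $\mathbf\Gamma$ now follows from part (1). ∎

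*Proof of Theorem B(3).* By (F1), the kernel and cofibre of $\Phi$ are sheaves of categories with zero geometric fibres. They vanish by part (2). This says that on each affine scheme $T$, the functor $\Phi_T$ is conservative and its image generates.

It follows that a morphism $\Theta$ of sheaves of categories that is zero on all geometric fibres is zero. Indeed, the inclusion of $\ker\Theta$ is an equivalence on fibres, so its image generates.

Suppose now that each $\Phi_T$ has a continuous right adjoint. Since $\mathrm{QCoh}(T)$ is rigid, these adjoints are $\mathrm{QCoh}(T)$-linear, and hence compatible with base change. They assemble to a right adjoint of $\Phi$ in $\mathrm{ShvCat}(\mathrm{LS}_G)$. The cones of the unit and counit of this adjunction vanish on geometric fibres, so they vanish. Thus $\Phi$ is an equivalence. ∎

*Proof of Corollary C.* By Raskin's theorem, $\mathbf{Loc}$ is fully faithful. So $\mathbf\Gamma$ sends every counit $\mathbf{Loc}\,\mathbf\Gamma(\mathcal C)\to\mathcal C$ to an equivalence. By Theorem A, some counit is not an equivalence. This proves (1).

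For (2), let $\Phi$ have a continuous linear right adjoint and be an equivalence on geometric fibres. By Theorem B(3), $\mathbf{Loc}(\Phi)$ is an equivalence. Since $\mathbf{Loc}$ is fully faithful, so is $\Phi$. The converse is clear. ∎
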